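\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xc}{\bar{\mathbf{X}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\hb}{\widehat{\boldsymbol{\beta}}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator*{\ave}{ave}

\begin{document}

\title{Joint Screening with Heavy-tailed Covariates:\\ a Computational Threshold at the First Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank and copula correlations permit marginal screening without moment conditions. We ask whether the same holds for joint screening, whose target is the set of $s$ active variables among $p$ dependent covariates in a quantile regression. The answer changes at the first moment. If the active covariates have a moment of any order above one and the design is not nearly collinear, a linear program recovers the active set from $\mathrm{poly}(s)\log p$ observations. For multivariate Cauchy covariates satisfying the same non-collinearity condition, we construct models in which exhaustive search succeeds with $O(s\log p)$ observations. Yet no algorithm with running time $f(s)\,\mathrm{poly}(p)$ can discard even half of the covariates and keep the active ones, unless $k$-clique has a randomised fixed-parameter algorithm. This holds even when the law of the covariates is known. The hard coefficient vectors are exceptional: for almost every coefficient vector, the same linear program needs no moment of any order.
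\end{abstract}

\section{Introduction}

Data sets in genomics and finance often contain many more covariates than observations. The covariates are strongly dependent, and extreme values occur in them as well as in the response. A screener for such data should be fast, should tolerate heavy tails, and should retain the variables that belong in the joint model.

Marginal methods meet the first two demands. Sure independence screening (SIS, Fan and Lv, 2008) has robust versions based on Kendall's $\tau$ (Li et al., 2012), on quantile regression (He, Wang and Hong, 2013) and, for stable covariates, on codifference (Rezapour and Maroufy, 2026). The third demand is addressed by forward regression (Wang, 2009), iterative SIS (Zhang, Jiang and Lan, 2018), conditional SIS (Barut, Fan and Verhasselt, 2016) and quantile partial correlation screening (Ma, Li and Tsai, 2017). Xia and Li (2018) aimed at all three with the copula-based correlation (CC) and partial correlation (CPC). Their result for CC needs no moments. Their result for CPC, however, requires bounded conditional variables, which in joint screening are themselves covariates. It also concerns the set of nonzero CPCs, which need not be the active set of the regression.

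The regression literature leaves the same gap. All the polynomial-time guarantees that we know for general dependent designs assume at least finite variances; see Belloni and Chernozhukov (2011), Fan, Wang and Zhu (2021) and Zhou et al.\ (2026). In contrast, Lecu\'e and Mendelson (2017) showed that exhaustive search recovers a sparse vector from noiseless data under a small-ball condition, with no moments. Known hardness results (Zhang, Wainwright and Jordan, 2014; Foster, Karloff and Thaler, 2015; Gupte, Vafa and Vaikuntanathan, 2024) rest on ill-conditioned designs. They do not say whether heavy tails alone can make joint screening intractable.

This paper makes three contributions. Firstly, we prove that heavy tails can do so. Under a standard complexity assumption, joint screening is intractable for multivariate Cauchy designs that are well conditioned on all sets of up to $2^{s^{1/6}}$ covariates. Thus no fast screener, whether based on copulas or on anything else, has a moment-free guarantee over all well-conditioned models. Secondly, we give a polynomial-time screener that succeeds once the active covariates have a moment of order $\alpha>1$. It needs the design to be well conditioned on sets of size $s^{O(1/(\alpha-1))}$ as $\alpha\downarrow1$, and we show that this exponent has the right order. Thirdly, we show that this screener needs a mean only for the covariates divided by a power of the response. That condition holds for every design and almost every coefficient vector.

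Section 2 introduces the screener and its screening property. Section 3 presents the lower bound. Section 4 describes the implementation and Section 5 concludes. All proofs are in the Appendix.

\section{Response-weighted Regression and Variable Screening}

Let $\{(Y_i,\X_i),\,i=1,\ldots,n\}$ be independent copies of $(Y,\X)$, where $\X=(X_1,\ldots,X_p)^T$ and
\[
Y=\X^T\bb+\varepsilon,\qquad P(\varepsilon\le0\mid\X)=\tau .
\]
The active set is $\M^*=\{j:\beta_j\ne0\}$ and $s=|\M^*|$. A vector is $K$-sparse if it has at most $K$ nonzero entries. We write $\rho_\tau(z)=z\{\tau-I(z\le0)\}$ and $z_+=\max(z,0)$.

\subsection{The Screener}

Fix $\gamma\in(0,1/2]$, $\delta\in(0,1]$ and $t,u,R\ge1$. Define the weight and the clipped covariates by
\[
w(y)=\min\{1,(t/|y|)^{1+\gamma}\},\qquad \bar X_j=\mathrm{sign}(X_j)\min(|X_j|,u).
\]
The weighted amount removed from $X_j$ by clipping is estimated by
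\[
\widehat\pi_j=n^{-1}\sum_{i=1}^n w(Y_i)\min\{(|X_{ij}|-u)_+,\,Ru^2\}.
\]
We compute
\begin{equation}\label{eq:lp}
\hb\in\operatorname*{argmin}_{\|\bt\|_1\le R}\Big\{n^{-1}\sum_{i=1}^n w(Y_i)\rho_\tau(Y_i-\Xc_i^T\bt)+\sum_{j=1}^p\widehat\pi_j|\theta_j|\Big\}
\end{equation}
and select $\widehat\M=\{j:|\widehat\beta_j|>\delta\}$.

Clipping follows Fan, Wang and Zhu (2021), and dividing by the response goes back to relative error regression (see Chen et al., 2010). In low dimensions one can downweight each observation by the size of its covariates (Ling, 2005). In ultrahigh dimensions nearly every observation has some extreme covariate, so we let $|Y|$ indicate whether an \emph{active} one is extreme. The penalty prevents clipped versions of inactive covariates from imitating active ones.

\subsection{Screening Property}

We impose the following conditions for some $c\in(0,1/2]$, and write $\Delta=c^2\delta^2/2000$.
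\begin{enumerate}
\item[(C1)] The conditional density of $\varepsilon$ given $\X$ is at least $c$ on $[-1,1]$ and at most $c^{-1}(1+|e|)^{-1-\gamma}$ at every $e\in\mathbb R$.
\item[(C2)] $P(|\X^T\bv|\ge\|\bv\|_\infty)\ge c$ for every $K$-sparse $\bv$.
\item[(C3)] $\|\bb\|_1\le R$, \ $t\ge\{2000/(\gamma c^3\delta)\}^{1/\gamma}$, \ $P(|\X^T\bb|>t/2)\le c/16$, and
\[
\Phi:=\sum_{j\in\M^*}|\beta_j|\,\E\{w(Y)(|X_j|-u)_+\}\le\Delta .
\]
\end{enumerate}
Condition (C1) allows heteroscedastic errors with no mean. Condition (C2) is a small-ball condition, the moment-free counterpart of a lower bound on sparse eigenvalues. Condition (C3) holds for large $R$, $t$ and $u$ whenever $|X_j|/(1+|Y|)^{1+\gamma}$ is integrable for each active $j$. The tails of the inactive covariates are unrestricted.

\begin{theorem}\label{th:upper}
(Screening Property) Suppose that (C1)--(C3) hold with $K\ge s+74R^2u^2/(c\delta^2)$. Then
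\[
P\big(\|\hb-\bb\|_\infty\le\delta\big)\ge1-3p\exp\Big(-\frac{n\Delta^2}{225R^2u^2}\Big).
\]
On this event $\{j:|\beta_j|>2\delta\}\subset\widehat\M\subset\M^*$.
\end{theorem}

The next proposition gives three ways of controlling $\Phi$.

\begin{proposition}\label{pr:flux}
(i) If $\|\bb\|_1\le R$ and $\E|X_j|^\alpha\le B^\alpha$ for all $j\in\M^*$ and some $\alpha>1$, then $\Phi\le RB^\alpha u^{1-\alpha}$.

(ii) Let the law of $(\X,\varepsilon)$ be arbitrary. Draw the active coefficients independently from densities on $[-R/s,R/s]$ that are bounded by $1/\sigma$. Then, with probability at least $1-\eta$ over $\bb$,
\[
\Phi\le\frac{3Rt}{\gamma\sigma\eta}\max_{j\in\M^*}P(|X_j|>u).
\]

(iii) Suppose that (C1) and the lower bound on $t$ in (C3) hold, and that each active $X_j$ has a conditional density $f_j$ given the other active covariates. Then, for every $\bb$ with support $\M^*$,
\[
\Phi\le\frac{6t}{\gamma}\sum_{j\in\M^*}\E\sup_{|x|>u}|x|f_j(x).
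\]
\end{proposition}

The bound in (ii) tends to zero as $u\to\infty$ for every law, so no moment is needed there, not even a logarithmic one. Part (iii) covers, for example, independent unimodal covariates with arbitrary tails. Polynomial tails lead to polynomial sample sizes.

\begin{corollary}\label{co:poly}
(Polynomial Sample Size) Suppose that (C1) and (C2) hold, that $\|\bb\|_1\le R$, and that $\E|X_j|^\alpha\le B^\alpha$ for all $j\in\M^*$, where $\alpha>0$ and $B\ge1$. Put
\[
t=\max\big[\{2000/(\gamma c^3\delta)\}^{1/\gamma},\ 2RB(16s/c)^{1/\alpha}\big].
\]
(i) If $\alpha>1$, then (C3) holds with $u=B(RB/\Delta)^{1/(\alpha-1)}$.

\noindent(ii) For every $\alpha>0$, if $\bb$ is drawn as in Proposition \ref{pr:flux}(ii), then with probability at least $1-\eta$ condition (C3) holds with $u=B\max\{1,3Rt/(\gamma\sigma\eta\Delta)\}^{1/\alpha}$.
\end{corollary}

For fixed $\alpha$ and $\gamma$, the values of $K$ and $n/\log p$ required by Theorem \ref{th:upper} are therefore polynomial in $s$, $R$, $B$, $1/c$ and $1/\delta$, and in case (ii) also in $1/\sigma$ and $1/\eta$. When these quantities are fixed, any dimension with $\log p=o(n)$ is allowed. It remains to decide whether $\alpha>1$ is necessary for a guarantee that covers every $\bb$.

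\section{Cauchy Covariates and the Limit of Variable Screening}

\subsection{Hardness of Screening}

For $a\in[1,2]$, let $\mathcal S(a,K,B)$ be the following class of models, in which $K$ and $B$ may depend on $s$. The error is $N(0,1)$ and independent of $\X$. The vector $\bb\in\{0,1\}^p$ has $s$ ones. The covariates are $\X=A^T\mathbf g$, where the entries of $\mathbf g$ are independent with characteristic function $\exp(-|z|^a)$, and $A$ is an integer matrix with at most $sp$ rows such that
\begin{equation}\label{eq:rip}
\|\bv\|_1\le\|A\bv\|_a\le B\|\bv\|_1\quad\text{for all $K$-sparse }\bv .
\end{equation}
Then $\X^T\bv$ is distributed as $\|A\bv\|_a\,g_1$. Since $\E\cos g_1=e^{-1}$, we have $P(|g_1|\ge1)\ge1/10$. Hence (C1) and (C2) hold with $\tau=\gamma=1/2$ and $c=1/10$. For $a=1$ the covariates are Cauchy and have all moments of order below one.

We say that a class can be \emph{screened efficiently} if there are a computable function $f$ and a randomised algorithm with the following property. For every model in the class with $p>f(s)$, given $s$, $A$ and access to independent observations, the algorithm runs in time $f(s)p^{O(1)}$ and returns at most $p/2$ indices that include $\M^*$ with probability at least $2/3$. This asks much less than the sure screening property. We use the following assumption.
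\begin{enumerate}
\item[(H)] No randomised algorithm decides whether a graph on $N$ vertices has a clique of size $k$ in time $f(k)N^{O(1)}$, for any computable $f$.
\end{enumerate}
This is the randomised form of $\mathrm{FPT}\ne\mathrm W[1]$. It follows from the randomised exponential time hypothesis by the reduction of Chen et al.\ (2006).

\begin{theorem}\label{th:lower}
(Hardness of Screening) Under (H), neither of the following classes can be screened efficiently:

(i) the Cauchy class $\mathcal S(1,K_s,s^2)$, where $K_s=\max(2s,2^{s^{1/6}})$;

(ii) the class $\mathcal S(2\alpha-1,\,s^{1/(\alpha-1)},\,s^5)$, for any fixed rational $\alpha\in(1,3/2]$.
\end{theorem}

In (i), the coefficients and scales are polynomial in $s$, and $K_s$ eventually exceeds every polynomial. Of the hypotheses of Corollary \ref{co:poly}(i), only $\alpha>1$ fails. The first moment is thus the threshold.

The obstacle is purely computational. In class (i), $P(|Y-\X^T\bb|\le1)>0.68$. For any other $\bt\in\{0,1\}^p$ with $s$ ones, $\X^T(\bb-\bt)$ is Cauchy with scale at least 2, so $P(|Y-\X^T\bt|\le1)\le1/\pi$. By Hoeffding's inequality, exhaustive search finds $\bb$ from $O(s\log p)$ observations.

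In (ii), the covariates have a moment of order $\alpha$. For large $s$, Corollary \ref{co:poly}(i) solves this class once $s^{1/(\alpha-1)}$ is replaced by $s^{19/(\alpha-1)}$. The exponent of $K$ is therefore determined up to an absolute constant factor.

\subsection{Construction of the Design}

The threshold comes from averaging. A convex program may return a dense vector that fits the data well. When $\alpha>1$, random sampling of its coordinates gives a sparse vector that fits almost as well, and (C2) then forces it to be close to $\bb$. Averages of Cauchy variables do not concentrate, and this argument fails. The next proposition shows that no other argument can replace it. Inequality \eqref{eq:rip} with $a=1$ is the restricted isometry property in $\ell_1$ (Berinde et al., 2008; Allen-Zhu, Gelashvili and Razenshteyn, 2016), with distortion $B$.

\begin{proposition}\label{pr:matrix}
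(Encoding a Clique) Let $k\ge9$ and $s=240k^4\{\binom k2+1\}$. From a $k$-partite graph with at most $N$ vertices in each class, a randomised algorithm constructs, in time $f_0(k)N^{O(1)}$, an integer matrix $A$ with at most $f_0(k)N^6$ columns and a vector $\boldsymbol\xi$. Here $f_0$ is computable. Each column has at most $s$ nonzero entries and is marked with at most two vertices. If the graph has exactly one $k$-clique, then

(i) $\boldsymbol\xi=A\bb$ for a vector $\bb$ of zeros and $s$ ones, and each vertex of the clique marks a column in the support of $\bb$;

(ii) with probability at least $0.99$, \ $\|\bv\|_1\le\|A\bv\|_1\le s^2\|\bv\|_1$ for all $8^k$-sparse $\bv$.
\end{proposition}

The clique is written as a binary matrix. Some covariates propose values for hashed rows of this matrix, others propose values for hashed columns, and $A$ compares the proposals. Codes and hashing have been used to create gaps in parameterised problems (Lin, 2019), and constant-factor gaps for sparse solutions of linear systems are known (Bhattacharyya et al., 2021; Guruswami, Ren and Sandeep, 2024). Here we need a superpolynomial gap, a unique solution and a quantitative $\ell_1$ bound at the same time. They come from hashing in both directions.

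\section{Implementation of the Screener}

\begin{itemize}
\item Step 1. Compute the weights $w(Y_i)$, the clipped covariates and the penalties $\widehat\pi_j$, in $O(np)$ operations.
\item Step 2. Solve \eqref{eq:lp}. After splitting the coefficients and residuals into positive and negative parts, it is a linear program with $2(n+p)$ variables.
\item Step 3. Retain the covariates with $|\widehat\beta_j|>\delta$.
\end{itemize}
The values in Corollary \ref{co:poly} depend only on bounds for the constants in the conditions. They do not depend on the active set.

\section{Conclusion and Discussion}

For well-conditioned sparse quantile regressions, fast joint screening is possible with any moment of order above one. Under (H), it is impossible with all moments of order below one. For almost every coefficient vector, moments can be dispensed with.

The hard models are worst cases, built from exact cancellation among extreme values of the covariates. Proposition \ref{pr:flux} shows that this cancellation is destroyed by a small random perturbation of the coefficients, in the sense of Spielman and Teng (2004). We have not optimised the polynomial sample sizes, and we report no numerical study. We also leave open whether $\mathrm{poly}(s)\log p$ observations and polynomial time suffice for Cauchy covariates when (C2) holds with $K=p$.

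\appendix
\section{Proofs for Section 2}

Write $m=\X^T\bb$ and $\phi(z)=\min(z^2,|z|)$. Note that $\int w(y)\,dy=2t(1+1/\gamma)\le3t/\gamma$.

\begin{lemma}\label{le:weight}
Suppose that (C1) and the lower bound on $t$ in (C3) hold, and let $\kappa=c^{3/2}\delta/64$. Then
\[
\E\{|w(Y)-w(m)|\mid\X\}\le\kappa w(m),
\]
and for every $z\in\mathbb R$,
\[
\E\big[w(Y)\{\rho_\tau(\varepsilon-z)-\rho_\tau(\varepsilon)\}\mid\X\big]\ge(c/8)\,w(m)\phi(z)-\Delta .
\]
\end{lemma}

\begin{proof}
Let $T=\max(t,|m|)$ and $r(e)=w(m+e)/w(m)=\{T/\max(t,|m+e|)\}^{1+\gamma}$. If $|e|\le T/2$, then $|r(e)-1|\le6|e|/T$. By (C1), this range contributes at most $9t^{-\gamma}/(c\gamma)$ to $\E\{|r(\varepsilon)-1|\mid\X\}$. Also by (C1),
\begin{gather*}
P(|\varepsilon|>T/2\mid\X)\le3t^{-\gamma}/(c\gamma),\\
\E\{r(\varepsilon)I(|\varepsilon|>T/2)\mid\X\}\le c^{-1}(T/2)^{-1-\gamma}(T/t)^{1+\gamma}\,3t/\gamma\le9t^{-\gamma}/(c\gamma).
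\end{gather*}
The total is at most $21t^{-\gamma}/(c\gamma)\le\kappa$, which is the first claim.

For the second claim, use the identity of Knight (1998),
\[
\rho_\tau(\varepsilon-z)-\rho_\tau(\varepsilon)=-z\{\tau-I(\varepsilon\le0)\}+\int_0^z\{I(\varepsilon\le v)-I(\varepsilon\le0)\}\,dv .
\]
The first term has conditional mean zero, so its weighted conditional mean is at least $-\kappa w(m)|z|$. Since $r(e)\ge1/2$ on $[-1,1]$, the weighted conditional mean of the second term is at least
\[
(c/2)w(m)\int_0^{|z|}\min(v,1)\,dv\ge(c/4)w(m)\phi(z).
\]
Finally, $\kappa\le c/8$ gives $\kappa|z|\le(c/8)\phi(z)+2\kappa^2/c$, and $2\kappa^2/c\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
\emph{Step 1: a risk bound.} Put $U=Ru^2$, $\varphi_j=w(Y)\min\{(|X_j|-u)_+,U\}$ and $\pi_j=\E\varphi_j$. Define
\[
\mathcal R(\bt)=\E\big[w(Y)\{\rho_\tau(Y-\Xc^T\bt)-\rho_\tau(\varepsilon)\}\big].
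\]
This is finite. Both $\mathcal R(\bb)$ and $\sum_j\pi_j|\beta_j|$ are at most $\Phi\le\Delta$.

Let $x=n\Delta^2/(225R^2u^2)$. We may assume that $x\ge\log(2p)$, since otherwise there is nothing to prove. Let $G$ be the supremum, over $\|\bt\|_1\le R$, of the absolute difference between the sample mean and the expectation of
\[
w(Y)\{\rho_\tau(Y-\Xc^T\bt)-\rho_\tau(Y-\Xc^T\bb)\}.
\]
These functions are bounded by $2Ru$. Symmetrisation and contraction (Ledoux and Talagrand, 1991, Theorem 4.12) give $\E G\le8Ru\{2\log(2p)/n\}^{1/2}$. By the bounded differences inequality, $G\le15Ru(x/n)^{1/2}=\Delta$ with probability at least $1-e^{-x}$. By Bernstein's inequality, $|\widehat\pi_j-\pi_j|\le\pi_j/2+2Ux/n$ for all $j$, with probability at least $1-2pe^{-x}$.

On these two events, comparing the objective in \eqref{eq:lp} at $\hb$ and at $\bb$ gives
\[
\mathcal R(\hb)+\tfrac12\sum_j\pi_j|\widehat\beta_j|\le\tfrac52\Delta+G+4RUx/n\le4\Delta .
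\]
From now on the sample is fixed, and expectations refer to a new observation. Lemma \ref{le:weight} with $z=\Xc^T\hb-m$ yields
\begin{equation}\label{eq:risk}
\E\{w(m)\phi(\Xc^T\hb-m)\}\le40\Delta/c,\qquad\sum_j\pi_j|\widehat\beta_j|\le10\Delta .
\end{equation}

\emph{Step 2: a sparse approximation.} Suppose that $|\widehat\beta_l-\beta_l|>\delta$ for some $l$. Then $\pi_l\le11\Delta/\delta$. We use Maurey's sampling argument (Pisier, 1981). Let $L=\lceil72R^2u^2/(c\delta^2)\rceil$, and let $\mathbf e_j$ be the $j$th unit vector. Let $\boldsymbol\zeta_1,\ldots,\boldsymbol\zeta_L$ be independent, each equal to $R\,\mathrm{sign}(\widehat\beta_j)\mathbf e_j$ with probability $|\widehat\beta_j|/R$ for $j\ne l$, and to zero otherwise. Put
\[
\bt=\widehat\beta_l\mathbf e_l+L^{-1}\sum_{r=1}^L\boldsymbol\zeta_r .
\]
Then $\E\bt=\hb$ and $\E|\theta_j|=|\widehat\beta_j|$. The vector $\bt-\bb$ is $K$-sparse and $\|\bt-\bb\|_\infty>\delta$. Hence (C2) gives
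\begin{equation}\label{eq:sb}
P\{|\X^T(\bt-\bb)|>\delta\}\ge c .
\end{equation}

Let $\Omega=\{|m|\le t/2,\ |\varepsilon|\le t/2\}$. Then $P(\Omega^c)\le c/16+3t^{-\gamma}/(c\gamma)\le c/8$, and $w(Y)=w(m)=1$ on $\Omega$. Markov's inequality, Chebyshev's inequality and \eqref{eq:risk} give
\begin{align*}
P\big(\Omega,\ |\Xc^T\hb-m|\ge\delta/3\big)&\le360\Delta/(c\delta^2),\\
P\big(|\Xc^T(\bt-\hb)|\ge\delta/3\big)&\le9R^2u^2/(L\delta^2)\le c/8,\\
P\big(\Omega,\ |X_j|>u+U\text{ for some $j$ with }\theta_j\ne0\big)&\le\frac{\pi_l}U+\frac{10L\Delta}{RU}\le741\Delta/(c\delta^2),\\
P\Big(\sum_j|\theta_j|\varphi_j\ge\delta/3\Big)&\le30\Delta/\delta .
\end{align*}
On $\Omega$ and outside these four events, $|(\X-\Xc)^T\bt|\le\sum_j|\theta_j|\varphi_j<\delta/3$, and therefore $|\X^T(\bt-\bb)|<\delta$. The excluded events have total probability at most $c/4+1131c/2000<c$. This contradicts \eqref{eq:sb}.
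\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:flux} and Corollary \ref{co:poly}]
Part (i) follows from $w\le1$ and $(|x|-u)_+\le|x|^\alpha u^{1-\alpha}$.

For (ii), fix $(\X,\varepsilon)$ and all coefficients except $\beta_j$. The mean of $w(Y)$ over $\beta_j$ is at most $3t/(\gamma\sigma|X_j|)$. So the mean of $\Phi$ over $\bb$ is at most
\[
\frac Rs\cdot\frac{3t}{\gamma\sigma}\sum_{j\in\M^*}P(|X_j|>u),
\]
and Markov's inequality applies.

For (iii), Lemma \ref{le:weight} gives $\E\{w(Y)\mid\X\}\le2w(m)$. Given the other active covariates, $m=\beta_jX_j+m_0$ with $m_0$ fixed, and
\[
\int_{|x|>u}|x|f_j(x)\,w(\beta_jx+m_0)\,dx\le\frac{3t}{\gamma|\beta_j|}\sup_{|x|>u}|x|f_j(x).
\]

For the corollary, $P(|m|>t/2)\le s(2RB/t)^\alpha\le c/16$. The bound $\Phi\le\Delta$ follows from (i) or (ii), using $P(|X_j|>u)\le(B/u)^\alpha$ in the second case.
\end{proof}

\section{Proofs for Section 3}

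Entropy $H$ is measured in bits. The first lemma is a discrete Brascamp--Lieb inequality; see Christ et al.\ (2013). Brakensiek et al.\ (2025) applied such inequalities to subspace designs in coding theory. We include a short proof by the doubling argument of Geng and Nair (2014).

\begin{lemma}\label{le:bl}
Let $\Pi_1,\ldots,\Pi_D$ be linear maps on a finite-dimensional vector space $V$ over $\F$. Suppose that $\sum_b\dim(W\cap\ker\Pi_b)\le\kappa\dim W$ for every subspace $W$ of $V$. Then $\sum_bH(Z\mid\Pi_bZ)\le\kappa H(Z)$ for every random element $Z$ of $V$.
\end{lemma}

\begin{proof}
The quantity $F(Z)=(D-\kappa)H(Z)-\sum_bH(\Pi_bZ)$ is a continuous function of the law of $Z$. We must show that its maximum is at most zero. Let $Z$ be a maximiser, let $Z_1,Z_2$ be independent copies of $Z$, and put $Z'=Z_1+Z_2$. Then
\begin{align*}
2H(Z)&=H(Z')+H(Z_1\mid Z'),\\
2H(\Pi_bZ)&=H(\Pi_bZ')+H(\Pi_bZ_1\mid\Pi_bZ')\ge H(\Pi_bZ')+H(\Pi_bZ_1\mid Z').
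\end{align*}
So $2F(Z)$ is at most $F(Z')$ plus an average of $F$ over the conditional laws of $Z_1$ given $Z'$. That average is at most $F(Z)$, and hence $Z'$ is also a maximiser.

By induction, the sum of $2^r$ copies of $Z$ is a maximiser. As $r\to\infty$, its Fourier transform converges to the indicator of the subspace of characters that are constant on the support of $Z$. Its law therefore converges to the uniform law on a subspace $W$. At that law, $F=\sum_b\dim(W\cap\ker\Pi_b)-\kappa\dim W\le0$.
\end{proof}

For a signed measure $\mu$ on a finite set and a map $\Pi$, let $\Pi_*\mu$ be the image measure and $\|\mu\|$ the $\ell_1$ norm. Define
\[
\mathrm{loss}(\mu,\Pi)=\|\mu\|-\sum_e\max_{y:\,\Pi y=e}|\mu(y)| .
\]
This is the mass that remains after the heaviest point of each fibre is removed. It does not increase when $\Pi$ is replaced by a map with finer fibres. The triangle inequality within each fibre gives
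\begin{equation}\label{eq:loss}
\big\|\Pi_*|\mu|-|\Pi_*\mu|\big\|\le2\,\mathrm{loss}(\mu,\Pi).
\end{equation}

From now on $k\ge9$, $K=8^k$, $D=240k^4$ and $\lambda=1/(20k^2)$. We write $\ave$ for a uniform average.

\begin{lemma}\label{le:hash}
Let $q\ge2K$, and let $Q_1,\ldots,Q_D$ be independent and uniform on $\F^{kq\times q}$. With probability at least $0.99$, for every $h$ and every $K$-sparse signed measure $\mu$ on $\F^{h\times kq}$,
\[
\ave_b\,\mathrm{loss}(\mu,\,y\mapsto yQ_b)\le\lambda\|\mu\| .
\]
\end{lemma}

\begin{proof}
We first show that the kernels $\mathcal K_b=\{y\in\F^{1\times kq}:yQ_b=0\}$ form a subspace design in the sense of Guruswami and Xing (2013). Fix a subspace $W$ of dimension $r$, where $1\le r\le K$. It has at most $2^{rj}$ subspaces of dimension $j$, so
\[
P\{\dim(W\cap\mathcal K_b)\ge j\}\le2^{rj-qj}\le2^{-qj/2}.
\]
If $\sum_b\dim(W\cap\mathcal K_b)\ge4kr$, there are integers $0\le j_b\le\dim(W\cap\mathcal K_b)$ with sum $4kr$. There are at most $D^{4kr}$ choices of these integers and at most $2^{rkq}$ choices of $W$. Since $D^4\le2^{q/2}$, the probability that this happens for some $W$ is at most
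\[
\sum_{r\ge1}2^{rkq}D^{4kr}2^{-2krq}\le\sum_{r\ge1}2^{-rkq/2}<0.01 .
\]
Outside this event, Lemma \ref{le:bl} holds with $\kappa=4k$ for every random row vector that takes at most $K$ values, because those values span a space of dimension at most $K$.

Let $Z$ have law $|\mu|/\|\mu\|$ and rows $Z^{(1)},\ldots,Z^{(h)}$. Apply Lemma \ref{le:bl} to each row, conditionally on the earlier rows $Z^{(<i)}$. The chain rule gives
\[
\sum_bH(Z\mid ZQ_b)\le\sum_i\sum_bH(Z^{(i)}\mid Z^{(i)}Q_b,Z^{(<i)})\le4kH(Z)\le12k^2=\lambda D .
\]
For any law, one minus the largest probability is at most the entropy. Applying this in each fibre gives $\mathrm{loss}(\mu,y\mapsto yQ_b)\le\|\mu\|H(Z\mid ZQ_b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:matrix}]
\emph{Step 1: the matrix.} Let $q=\max[2K,\lceil(k^{-1}\log_2N)^{1/2}\rceil]$. Identify each vertex class $V_i$ with a subset of $\F^{q\times kq}$, and draw $Q_1,\ldots,Q_D$ as in Lemma \ref{le:hash}. View a matrix $z$ with $kq$ rows as a stack of $k$ blocks $z_1,\ldots,z_k$, each with $q$ rows.

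Let $\mathcal J$ be the set of triples $J=(i,j,a)$ with $1\le i<j\le k$ and $1\le a\le D$. Let $P_J\in\F^{3q\times kq}$ be the matrix for which $P_Jz$ is the stack $(z_i;z_j;Q_a^Tz)$. The columns of $A$ form $|\mathcal J|+D=s$ groups.
\begin{itemize}
\item Group $J=(i,j,a)$ has one column for each stack $y=(y_1;y_2;y_3)\in\F^{3q\times kq}$ in which $y_1\in V_i$ and $y_2\in V_j$ are adjacent. This column is marked with these two vertices.
\item Group $b\in\{1,\ldots,D\}$ has one unmarked column for each $z\in\F^{kq\times q}$.
\end{itemize}
A real vector $\bv$ is thus a family of signed measures $\mu_J$ and $\nu_b$. Write $(Q_b)_*$ for the image under $y\mapsto yQ_b$. Define $A_0\bv$ to be the list of the following quantities:
\begin{gather*}
\{(Q_b)_*\mu_J-(P_J)_*\nu_b\}(e)\quad\text{for all $J$, $b$ and }e\in\F^{3q\times q},\\
\sum_z\nu_b(z)\quad\text{for all }b .
\end{gather*}
Put $A=2k^2A_0$. Let $\boldsymbol\xi$ equal $0$ in the rows of the first kind and $2k^2$ in those of the second kind.

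Since $kq^2\le4kK^2+2k+2\log_2N$, the bounds on size and running time hold. Each column of $A_0$ has at most $s$ nonzero entries, all equal to $\pm1$. As $2k^2\le s$, we have $\|A\bv\|_1\le s^2\|\bv\|_1$.

Let $(x_1^*,\ldots,x_k^*)$ be the unique clique, and let $M\in\F^{kq\times kq}$ be the stack of its vertices. Let $\bb$ put unit mass at $P_JM$ in group $J$ and at $z_b^*=MQ_b$ in group $b$. Because $(P_JM)Q_b=P_J(MQ_b)$, we have $A\bb=\boldsymbol\xi$. This proves (i).

\emph{Step 2: removing the signs.} Assume the conclusion of Lemma \ref{le:hash}, and let $\bv$ be $K$-sparse. Define
\begin{gather*}
\bar\mu=\ave_J\|\mu_J\|,\qquad\bar\nu=\ave_b\|\nu_b\|,\qquad T=\bar\mu+\bar\nu,\\
r=\ave_{J,b}\|(Q_b)_*\mu_J-(P_J)_*\nu_b\|,\qquad r_0=\ave_b\Big|\sum_z\nu_b(z)\Big| .
\end{gather*}
Apply Lemma \ref{le:hash} to each $\mu_J$, averaging over $b$. Apply it also to each $\nu_b$ after transposition, averaging over $a$; this is possible because $P_Jz$ determines $z^TQ_a$. By \eqref{eq:loss},
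\begin{equation}\label{eq:tv}
\ave_{J,b}\big\|(Q_b)_*|\mu_J|-(P_J)_*|\nu_b|\big\|\le d:=r+2\lambda T .
\end{equation}
In particular, $\bar\mu\le\bar\nu+d$.

\emph{Step 3: decoding.} Let $\omega_i$ be the measure on $V_i$ obtained by summing, over all groups $J$ that involve class $i$, the marginal of $|\mu_J|$ on the vertex from that class. Each $\omega_i$ is $K$-sparse, and $\sum_i\|\omega_i\|=2|\mathcal J|\bar\mu$.

For $e\in\F^{q\times q}$, let $\chi_{ib}(e)$ be a vertex $x\in V_i$ that maximises $\omega_i(x)$ subject to $xQ_b=e$. It is undefined if there is no such vertex. By Lemma \ref{le:hash},
\[
\ave_b\,\omega_i\{x:\chi_{ib}(xQ_b)\ne x\}\le\lambda\|\omega_i\| .
\]
Call a stack $(e_1;e_2;e_3)$ \emph{good} for $J=(i,j,a)$ and $b$ if $\chi_{ib}(e_1)$ and $\chi_{jb}(e_2)$ are defined and adjacent. Otherwise call it \emph{bad}. If both vertices of a column $y$ in group $J$ are decoded correctly, then $yQ_b$ is good. Therefore
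\[
\ave_{J,b}|\mu_J|\{y:yQ_b\text{ is bad}\}\le|\mathcal J|^{-1}\sum_i\lambda\|\omega_i\|=2\lambda\bar\mu .
\]
Together with \eqref{eq:tv}, this gives
\[
\ave_{J,b}|\nu_b|\{z:P_Jz\text{ is bad}\}\le2\lambda\bar\mu+d .
\]

Whether $P_Jz$ is good for $J$ and $b$ does not depend on $a$. If it is good for all pairs $i<j$, then the vertices $\chi_{ib}(z_i)$, $1\le i\le k$, form a clique. By uniqueness they are the $x_i^*$. Then $z_i=x_i^*Q_b$ for all $i$, that is, $z=z_b^*$. A union bound over the pairs yields
\[
\ave_b|\nu_b|\{z:z\ne z_b^*\}\le\Lambda:=\tbinom k2(2\lambda\bar\mu+d).
\]

\emph{Step 4: the lower bound.} Since $|\sum_z\nu_b(z)|\ge\|\nu_b\|-2|\nu_b|\{z\ne z_b^*\}$, we have $\bar\nu\le r_0+2\Lambda$. Hence
\[
T\le2\bar\nu+d\le2r_0+4\Lambda+d\le2r_0+3k^2r+10k^2\lambda T .
\]
As $10k^2\lambda=1/2$, it follows that $T\le4r_0+6k^2r$. Finally,
\[
\|\bv\|_1\le|\mathcal J|\,T\le2k^2\big(Dr_0+|\mathcal J|Dr\big)=2k^2\|A_0\bv\|_1=\|A\bv\|_1 .\qedhere
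\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Suppose that the class in (i) can be screened efficiently, with function $f$. We construct an algorithm that contradicts (H). It answers yes only after finding a clique, and it stops any subroutine that exceeds its bound on time or output size. So it suffices to analyse graphs that contain a $k$-clique. Bounded values of $k$ are handled by exhaustive search, and we assume that $k\ge9$.

\emph{Step 1: isolating a clique.} Take $k$ copies of the vertex set as classes, and join two vertices in different classes if they are adjacent in the original graph. We thin the classes in the manner of Valiant and Vazirani (1986). For $i=1,\ldots,k$ in turn, choose an integer $r$ uniformly from $[1,\log_2N+2]$, and keep each vertex of class $i$ independently with probability $2^{-r}$.

Suppose that $N_i\ge1$ vertices of class $i$ lie in $k$-cliques before this thinning. For one value of $r$ we have $N_i2^{-r}\in(1/4,1/2]$, and then exactly one of these vertices survives with probability at least $1/8$. Thus a unique $k$-clique remains with probability at least $\{8(\log_2N+2)\}^{-k}$. The reciprocal is at most $f_1(k)N$ for a computable $f_1$, so the whole procedure can be repeated often enough. Assume from now on that the clique is unique.

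\emph{Step 2: simulating the model.} Construct $A$ and $\boldsymbol\xi$ by Proposition \ref{pr:matrix}, and assume that its conclusion (ii) holds. Since $s\le120k^6$ and $k\ge9$, we have $8^k\ge K_s$. Generate
\[
\X=A^T\mathbf g,\qquad Y=\boldsymbol\xi^T\mathbf g+\varepsilon .
\]
This does not require knowledge of $\bb$, and $Y=\X^T\bb+\varepsilon$. After deleting the zero rows of $A$, we have a model in class (i). The same is true after restricting to any set of columns that contains $\M^*$.

The screener reads only as many binary digits as its running time allows. These digits can be generated with negligible error probability, because stable variables are explicit functions of two uniform variables (Chambers, Mallows and Stuck, 1976), and $Y$ and each $X_j$ have bounded densities.

\emph{Step 3: reducing the list.} Let $p_0$ be the initial number of columns. While more than $f(s)$ columns remain, run the screener on them $C\log p_0$ times with fresh data, where $C$ is a large constant. Keep the columns returned in at least $3/5$ of the runs. At most $5/6$ of the columns are kept. By Hoeffding's inequality, $\M^*$ is kept with probability at least $1-p_0^{-1}$.

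After $O(\log p_0)$ rounds, at most $f(s)$ columns remain, and with probability at least $1/2$ they include $\M^*$. They are marked with at most $2f(s)$ vertices, among which exhaustive search finds the clique. Since $s$ depends only on $k$, the total time is a computable function of $k$ times $N^{O(1)}$. This contradicts (H) and proves (i).

For (ii), let $a=2\alpha-1$ and $K'=s^{1/(\alpha-1)}$. For large $k$ we have $K'\le8^k$. If $\bv$ is $K'$-sparse, then $A\bv$ has at most $sK'$ nonzero entries. Moreover $(sK')^{1-1/a}\le(sK')^{2(\alpha-1)}\le s^3$. H\"older's inequality gives
\[
\|\bv\|_1\le\|A\bv\|_1\le s^3\|A\bv\|_a\le s^5\|\bv\|_1 .
\]
The same reduction now applies with $s^3A$, $s^3\boldsymbol\xi$ and $a$-stable $\mathbf g$.
\end{proof}

\section*{References}
{\small\parindent0pt\parskip2pt

Allen-Zhu, Z., Gelashvili, R. and Razenshteyn, I. (2016). Restricted isometry property for general $p$-norms. \emph{IEEE Trans. Inform. Theory} 62.

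Barut, E., Fan, J. and Verhasselt, A. (2016). Conditional sure independence screening. \emph{J. Amer. Statist. Assoc.} 111.

Belloni, A. and Chernozhukov, V. (2011). $\ell_1$-penalized quantile regression in high-dimensional sparse models. \emph{Ann. Statist.} 39.

Berinde, R., Gilbert, A., Indyk, P., Karloff, H. and Strauss, M. (2008). Combining geometry and combinatorics: a unified approach to sparse signal recovery. \emph{Proc. Allerton Conference}.

Bhattacharyya, A., Bonnet, \'E., Egri, L., Ghoshal, S., Karthik C. S., Lin, B., Manurangsi, P. and Marx, D. (2021). Parameterized intractability of even set and shortest vector problem. \emph{J. ACM} 68.

Brakensiek, J., Chen, Y., Dhar, M. and Zhang, Z. (2025). Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. Preprint.

Chambers, J., Mallows, C. and Stuck, B. (1976). A method for simulating stable random variables. \emph{J. Amer. Statist. Assoc.} 71.

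Chen, J., Huang, X., Kanj, I. and Xia, G. (2006). Strong computational lower bounds via parameterized complexity. \emph{J. Comput. System Sci.} 72.

Chen, K., Guo, S., Lin, Y. and Ying, Z. (2010). Least absolute relative error estimation. \emph{J. Amer. Statist. Assoc.} 105.

Christ, M., Demmel, J., Knight, N., Scanlon, T. and Yelick, K. (2013). Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1. arXiv:1308.0068.

Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. \emph{J. R. Stat. Soc. B} 70.

Fan, J., Wang, W. and Zhu, Z. (2021). A shrinkage principle for heavy-tailed data. \emph{Ann. Statist.} 49.

Foster, D., Karloff, H. and Thaler, J. (2015). Variable selection is hard. \emph{Proc. COLT}.

Geng, Y. and Nair, C. (2014). The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory} 60.

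Gupte, A., Vafa, N. and Vaikuntanathan, V. (2024). Sparse linear regression and lattice problems. \emph{Proc. TCC}.

Guruswami, V., Ren, X. and Sandeep, S. (2024). Baby PIH: parameterized inapproximability of Min CSP. \emph{Proc. CCC}.

Guruswami, V. and Xing, C. (2013). List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. \emph{Proc. STOC}.

He, X., Wang, L. and Hong, H. G. (2013). Quantile-adaptive model-free variable screening for high-dimensional heterogeneous data. \emph{Ann. Statist.} 41.

Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Ann. Statist.} 26.

Lecu\'e, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. \emph{J. Eur. Math. Soc.} 19.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Li, G., Peng, H., Zhang, J. and Zhu, L. (2012). Robust rank correlation based screening. \emph{Ann. Statist.} 40.

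Lin, B. (2019). A simple gap-producing reduction for the parameterized set cover problem. \emph{Proc. ICALP}.

Ling, S. (2005). Self-weighted least absolute deviation estimation for infinite variance autoregressive models. \emph{J. R. Stat. Soc. B} 67.

Ma, S., Li, R. and Tsai, C.-L. (2017). Variable screening via quantile partial correlation. \emph{J. Amer. Statist. Assoc.} 112.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique.

Rezapour, M. and Maroufy, V. (2026). Ball-codifference screening for heavy-tailed predictors. arXiv:2607.20821.

Spielman, D. and Teng, S.-H. (2004). Smoothed analysis of algorithms. \emph{J. ACM} 51.

Valiant, L. and Vazirani, V. (1986). NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47.

Wang, H. (2009). Forward regression for ultra-high dimensional variable screening. \emph{J. Amer. Statist. Assoc.} 104.

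Xia, X. and Li, J. (2018). Copula-based partial correlation screening: a joint and robust approach. arXiv:1802.01227.

Zhang, N., Jiang, W. and Lan, Y. (2018). On the sure screening properties of iteratively sure independence screening algorithms. arXiv:1812.01367.

Zhang, Y., Wainwright, M. and Jordan, M. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. \emph{Proc. COLT}.

Zhou, K., Zhang, X., Zhang, W. and Wang, D. (2026). Two-stage robust sparse gradient methods for regression under heavy-tailed designs. arXiv:2601.05669.
\par}

\end{document}
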